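# Non-constant ground configurations of the disordered ferromagnet beyond concentrated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassan, Gilboa and Peled proved that the Ising ferromagnet with i.i.d. couplings on $\mathbb Z^D$, $D\ge4$, has non-constant ground configurations if the width of the coupling law is at most $c\sqrt D/\log D$ times the bottom of its support. We extend this in two directions. First, a width of $cD/\log D$ times the *mean* suffices. The support may reach zero, and every law with an exponential moment is covered in high enough dimension. Second, for every $D\ge3$ and every strength of the disorder, non-constant ground configurations exist unless the surface area measure of the Wulff shape is carried by a set of dimension less than $1.79$. One curved patch on the Wulff shape is therefore enough.

## 1. Introduction

**The model.** Let $(\eta_e)$ be independent couplings with law $\nu$ on the edges of $\mathbb Z^D$. The disordered ferromagnet has the formal Hamiltonian
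$$H^\eta(\sigma)=-\sum_{\{x,y\}}\eta_{\{x,y\}}\sigma_x\sigma_y,\qquad \sigma\in\{-1,1\}^{\mathbb Z^D}.$$
Let $X,X'$ be independent samples of $\nu$, and put $m=\mathbb EX$. We assume throughout that
$$X>0\ \text{almost surely},\qquad \mathbb Ee^{tX}<\infty\ \text{for some }t>0. \tag{1.1}$$
Atoms in $(0,\infty)$ are allowed. An atom at zero would isolate some vertices and make the question below trivial.

**Ground configurations.** We call $\sigma$ a *ground configuration* if flipping finitely many spins never lowers the energy. The two constant configurations have this property.

**Question 1.1.** For which $D$ and $\nu$ are there other ground configurations?

Let $\operatorname{wid}(\nu)$ be the smaller of two numbers: the diameter of the support of $\nu$, and the infimum of the Lipschitz constants of maps sending the standard Gaussian law to $\nu$. Bassan, Gilboa and Peled [BGP, Theorem 1.2] obtained non-constant ground configurations for $D\ge4$ and non-atomic $\nu$ with
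$$\min\operatorname{supp}\nu>0,\qquad \frac{\operatorname{wid}(\nu)}{\min\operatorname{supp}\nu}\le c\,\frac{\sqrt D}{\log D}. \tag{1.2}$$
They expect that some laws with $\min\operatorname{supp}\nu=0$ can be included, and that existence holds for all $D\ge3$ [BGP, Sections 9.6 and 9.1].

**Existence for spread-out disorder.** Call a measurable map $\eta\mapsto\sigma(\eta)$ *covariant* if it commutes, almost surely, with the lattice automorphisms that preserve the last coordinate.

**Theorem 1.2.** *There are universal $C_0,c_0>0$ with the following property. Let $D\ge4$ and suppose that*
$$\log\mathbb E\,e^{\lambda(X-X')/m}\le c_0\lambda,\qquad\text{where }\lambda=C_0\frac{\log D}{D}. \tag{1.3}$$
*Then almost surely there is a non-constant ground configuration. It can be chosen covariantly.*

**Corollary 1.3.** *The conclusion of Theorem 1.2 holds in both of the following cases.*

1. *$D\ge4$ and $\operatorname{wid}(\nu)/m\le cD/\log D$, for a universal $c>0$.*
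2. *$\nu$ is any law satisfying (1.1), and $D\ge D_0(\nu)$.*

Part 1 contains [BGP, Theorems 1.2 and 1.3]. It replaces $\sqrt D$ by $D$ and the bottom of the support by the mean. Part 2 covers the uniform law on $[0,1]$ and the exponential law, which satisfy (1.2) in no dimension.

**Dobrushin boundary conditions.** Identify $\sigma$ with the set $A=\{\sigma=-1\}$. Put $d=D-1$ and write vertices as $(v,k)\in\mathbb Z^d\times\mathbb Z$. Let $A^{\rm Dob}=\{(v,k):k\le0\}$. For a finite box $\Lambda\subset\mathbb Z^d$, let $\Omega_\Lambda$ consist of the sets $A$ for which $A\triangle A^{\rm Dob}$ is a finite subset of $\Lambda\times\mathbb Z$. Theorem 1.2 follows from the next result.

**Theorem 1.4 (Localization).** *Under the assumptions of Theorem 1.2, the energy almost surely has a minimizer in $\Omega_\Lambda$. For every $(v,k)$, and with a universal $c>0$,*
$$\mathbb P\big((v,k)\in A\triangle A^{\rm Dob}\text{ for some minimizer }A\big)\le\frac1D\exp\Big(-c\,d^{-4}|k|^{\frac{d-2}{d-1}}\Big).$$

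**Three dimensions and strong disorder.** The Dobrushin interface is predicted to be rough when $D=3$, and also when $D=4$ and the disorder is strong. Our second result does not rely on the localization of any particular interface.

Let $\tau$ be the surface tension, or flow constant, whose definition is recalled in Section 5. It is a norm on $\mathbb R^D$. The *Wulff shape* is the convex body
$$\mathcal W=\{\theta\in\mathbb R^D:\ \theta\cdot n\le\tau(n)\text{ for all }n\}.$$
Call a unit vector $n$ *stiff* if some Euclidean ball contained in $\mathcal W$ touches the hyperplane $\{\theta\cdot n=\tau(n)\}$. Put
$$\gamma_D=\frac{3+\sqrt{9+4d(d-1)}}{2d}.$$
This number decreases from $\gamma_3=1.78\ldots$ to $1$. It is always smaller than $d$, the dimension of the sphere of directions.

**Theorem 1.5.** *Let $D\ge3$ and let $\nu$ satisfy (1.1). If the set of stiff directions has Hausdorff dimension greater than $\gamma_D$, then almost surely there are non-constant ground configurations.*

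The surface area measure of $\mathcal W$ is the image of the area measure on $\partial\mathcal W$ under the outer normal. Almost every boundary point of a convex body is touched by a ball from inside [McM]. The surface area measure is therefore carried by the stiff directions, which gives a dichotomy.

**Corollary 1.6.** *Let $D\ge3$ and let $\nu$ satisfy (1.1). Either non-constant ground configurations exist almost surely, or the surface area measure of $\mathcal W$ is carried by a set of dimension at most $\gamma_D$. In particular, they exist if $\partial\mathcal W$ contains a $C^2$ patch of positive Gauss curvature.*

Theorem 1.2 is unconditional. Theorem 1.5 falls short of the full conjecture, since we have not verified its hypothesis for any specific law.

### 1.1. Background

**1.1.1. Two dimensions.** For $D=2$, non-constant ground configurations correspond to bigeodesics in first-passage percolation. Alexander [A23] excluded these under unproved hypotheses. A recent preprint [O] excludes them for non-atomic laws under a moment condition. Newman's heuristic for their absence counts the available boundary conditions [ADH, Section 4.5.1], and [BGP] observe that the count becomes favorable for $D\ge3$. Theorem 1.5 turns such a count into a proof.

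**1.1.2. Localization.** The proof in [BGP] combines three ideas: the walls of Dobrushin [Do], the change of disorder of Ding and Zhuang [DZ], and the coarse graining of Fisher, Fröhlich and Spencer [FFS]. We keep this scheme. We also borrow from [BGP] the column-wise shifts, the use of nets, and graining in only some of the coordinates. Contour counts with exponent $(\log d)/d$ go back to [LM, BB].

**1.1.3. Curvature and fluctuations.** Newman and Piza [NP] used directions of curvature to bound the wandering of geodesics. Section 6 does the same for surfaces. It needs a bound on non-random fluctuations, a problem treated for paths in [A97]. Sharper fluctuation bounds are known for the harmonic model of [DEHP].

### 1.2. Overview of the proofs

**1.2.1. Localization.** We erase a collection of walls around the origin and shift the disorder accordingly. The energy gain is proportional to the size of the walls, by a large deviation bound that beats their entropy. We then undo the shift one scale at a time.

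At each scale, concentration depends on how many interface edges lie in the columns being changed. We handle this by adding a small penalty to every edge in those columns (Lemma 2.3). The penalties are paid only by the original interface. Choosing the walls through an optimization problem keeps their total small. This replaces the admissible shifts of [BGP].

**1.2.2. Many directions.** In a stiff direction we construct boundary conditions whose minimal surface is flat at all scales. Near a positive fraction of its points, it stays within about $r^\zeta$ of a hyperplane at every scale $r$.

Two such surfaces meeting at angle $\delta$ can share only a strip of width $\delta^{-1/(1-\zeta)}$. If there are enough directions, a second moment bound shows that these surfaces cover a positive fraction of all edges, uniformly in the volume. This step follows Córdoba's argument for the Kakeya problem [Co]. It parallels the fact that a subset of $\mathbb R^3$ containing a plane in every direction has positive measure [Mar].

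### 1.3. Reader's guide

Section 2 collects tools used in both parts. Section 3 proves Theorem 1.4, and Section 4 deduces Theorem 1.2 and Corollary 1.3. Section 5 reduces Theorem 1.5 to two propositions, which are proved in Section 6. Section 7 lists open problems.

## 2. Notation and a concentration inequality

We normalize $m=1$. The edge boundary of $A$ is $\partial A$, and $x(\Gamma)=\sum_{e\in\Gamma}x_e$. Up to an affine change, the energy of $A$ is $\eta(\partial A)$.

Two edges are *adjacent* if they lie on a common unit square. In a graph of maximal degree $\Delta$, at most $(e\Delta)^k$ connected sets of size $k$ contain a given vertex. We also use
$$\#\{y\in\mathbb Z^k:\|y\|_1\le M\}\le 2^k\binom{M+k}{k}\le\big(6(1+M/k)\big)^k. \tag{2.1}$$
The right side is increasing in $k$.

**Lemma 2.1** (see [Ti]). *In dimension at least two, every finite connected component of $\partial A$ equals $\partial Y$ for some finite set $Y$. If $A$ and its complement are both connected, then $\partial A$ is connected.*

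The first statement holds because a component meets each unit square in an even number of edges, and unit squares generate all cycles. Replacing $A$ by $A\triangle Y$ erases that component and lowers the energy.

**Lemma 2.2.** *There is $c=c(\nu,D)>0$ such that, for each edge $e$ and each $k\ge1$, the following has probability at least $1-e^{-k}$. Every connected $\Gamma\ni e$ with $k\le|\Gamma|<\infty$ satisfies $\eta(\Gamma)\ge c|\Gamma|$.*

*Proof.* As $t\to\infty$, $\mathbb Ee^{-tX}\to0$. Apply Chernoff's bound with a large $t$, and a union bound. ∎

The next lemma is in the spirit of Maurey's property $(\tau)$ [Mau] and of Talagrand's penalty inequalities [Ta]. Consider functions of the form
$$Z(x)=\inf_i\big(c_i+x(\Gamma_i)\big),$$
with countably many finite edge sets $\Gamma_i$ and constants $c_i\ge0$.

**Lemma 2.3.** *Let $\lambda_0\in(0,1]$ satisfy $\mathbb Ee^{\lambda_0X}\le e^2$, and put $b=100/\lambda_0^2$. For $0<\kappa\le1$ and $\omega=\kappa/b$,*
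$$\mathbb Ee^{\omega Z(\eta)}\cdot\mathbb Ee^{-\omega Z(\eta+\kappa)}\le1 .$$
*Consequently,*
$$\mathbb P\big(Z(\eta+\kappa)\le\mathbb EZ(\eta)-t\big)\le e^{-\kappa t/b}. \tag{2.2}$$
*If $\eta',\eta''$ both have the law of $\eta$ and agree outside a deterministic edge set $I$, then*
$$\mathbb P\big(Z(\eta')\ge Z(\eta''+\kappa1_I)+t\big)\le e^{-\kappa t/(2b)}. \tag{2.3}$$

*Proof.* By dominated convergence we may assume that there are finitely many $\Gamma_i$. We prove the first inequality for every function of finitely many variables that is concave, non-decreasing and $1$-Lipschitz in each variable.

For one variable, let $g(x)\in[0,1]$ be the right derivative of $Z$ at $x+\kappa$. It is non-increasing. Let $x\le y$, $g=g(x)$ and $\Delta=Z(y+\kappa)-Z(x+\kappa)\in[0,gy]$. Then
$$\begin{aligned}e^{\omega(Z(y)-Z(x+\kappa))}+e^{\omega(Z(x)-Z(y+\kappa))}&\le e^{\omega\Delta}+e^{-\omega\Delta-\omega\kappa g}\le e^{\omega gy}+e^{-\omega g(y+\kappa)}\\&\le2+g\big[2(\cosh\omega y-1)-e^{-\omega y}(1-e^{-\omega\kappa})\big].\end{aligned}$$
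The last step uses convexity in $g$. Take $x=\min(X,X')$ and $y=\max(X,X')$. Then
$$\mathbb E\big[g(x)(\cosh\omega y-1)\big]\le2\,\mathbb Eg(X)\,\mathbb E(\cosh\omega X-1)\le2e^2(\omega/\lambda_0)^2\,\mathbb Eg(X).$$
By Chebyshev's association inequality and Jensen's inequality,
$$\mathbb E\big[g(x)e^{-\omega y}\big]\ge\mathbb E\big[g(X)e^{-\omega X}e^{-\omega X'}\big]\ge e^{-2\omega}\,\mathbb Eg(X).$$
We have $\omega\le1/100$ and $1-e^{-\omega\kappa}\ge50(\omega/\lambda_0)^2$. So the term $g[\,\cdots]$ has non-positive expectation, which settles one variable.

For several variables, put $\psi(x)=-\omega^{-1}\log\mathbb Ee^{-\omega Z(x,\eta_2+\kappa,\eta_3+\kappa,\dots)}$. This function is non-decreasing and $1$-Lipschitz, and it is concave by Hölder's inequality. By induction, $\mathbb Ee^{\omega Z(x,\eta_2,\eta_3,\dots)}\le e^{\omega\psi(x)}$. Now apply the one-variable case to $\psi$.

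The inequalities of Jensen and Markov give (2.2). For (2.3), condition on the common values outside $I$. The Cauchy–Schwarz inequality then gives $\mathbb Ee^{\frac\omega2(Z(\eta')-Z(\eta''+\kappa1_I))}\le1$. ∎

## 3. Erasing walls and a deduction of Theorem 1.4

In this section $d\ge3$ and all constants are universal. We first fix a large constant $C_*$, and then take $C_0$ large and $c_0$ small. Condition (1.3) and Jensen's inequality give
$$\mathbb Ee^{\pm\lambda(X-1)}\le e^{c_0\lambda}. \tag{3.1}$$
Hence Lemma 2.3 applies with $\lambda_0=1/d$ and $b=100d^2$. After a translation, we may assume that $v=0\in\Lambda$ in Theorem 1.4.

### 3.1. Preliminaries

**Boxes and blocks.** Start from the partition of $\mathbb Z^d$ into points. Double the boxes repeatedly, one coordinate at a time, in cyclic order. After $j$ steps we obtain the *boxes of level $j$*, each of volume $2^j$. Boxes of levels $j$ and $j+1$ have sides at most $2^{1+j/d}$.

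The boxes of level $J=\lceil C_*\log_2d\rceil$ are called *blocks*. They form a copy of $\mathbb Z^d$. Let $\Lambda^+$ be the smallest box made of blocks that contains every site within $\ell^\infty$ distance $2$ of $\Lambda$.

**Columns and energies.** The edge $\{x,x+e_i\}$ has *base* $x$. Its *column* is the projection of $x$ to $\mathbb Z^d$. It is *vertical* if $i=D$, and *horizontal* otherwise. Let $\mathcal H^x(A)$ be the $x$-weight of the edges of $\partial A$ with column in $\Lambda^+$. Put $\mathrm{GE}(x)=\inf_{A\in\Omega_\Lambda}\mathcal H^x(A)$.

If $A\in\Omega_\Lambda$, then $\partial A$ has exactly one infinite component. Each finite component bounds a subset of $\Lambda\times\mathbb Z$ and can be erased. By Lemma 2.2, almost surely only finitely many $A\in\Omega_\Lambda$ with connected boundary have energy at most $\mathcal H^\eta(A^{\rm Dob})$. So minimizers exist, and their boundaries are connected.

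**Choice of the walls.** Fix $A\in\Omega_\Lambda$ with $\partial A$ connected, and put $A_v=\{k:(v,k)\in A\}$. A site $v$ has *height* $k$ if $A_v=(-\infty,k]$. It is *layered* if it has no height.

A site is *good* if it and all its neighbors have one common height, and *bad* otherwise. A block is good if all its sites are good. For $U\subset\mathbb Z^d$, put
$$s(U)=\sum_{v\in U}\big(\#\{e\in\partial A\text{ with column }v\}-1\big).$$

Consider the connected unions of blocks $U$ with $0\in U\subset\Lambda^+$. Let $g(U)$ count the good blocks of $U$, other than the block of the origin. Choose $U$ to maximize
$$s(U)-d\,g(U),$$
and to be maximal under inclusion among the maximizers. Every block adjacent to $U$ is then good. With $s=s(U)$, we also have $g(U)\le s/d$. Let $\Sigma$ be the set of edges of $\partial A$ with column in $U$.

**Lemma 3.1.**

1. *For each component $V$ of $\mathbb Z^d\setminus U$, all endpoints of edges of $\partial V$ have a common height $k_V$. Moreover, $k_V=0$ unless $V\subset\Lambda$.*
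2. *Any two edges of $\Sigma$ are joined by a sequence in $\Sigma$ with the following property. Consecutive edges are either adjacent, or vertical at the same height with columns at distance at most $2$.*
3. *If $(0,k)\in A\triangle A^{\rm Dob}$, then $s\ge2d\max(1,|k|)$.*
4. *If $E$ is a finite union of boxes of level at least $J$, each meeting $U$, then $s(E\setminus U)\le|E|$.*

*Proof.* (1) Call the sites of $V$ adjacent to $U$ the *rim* of $V$. They are good. Good sites at distance at most $2$ have the same height, and $\partial V$ is connected by Lemma 2.1. This gives $k_V$.

Suppose $V$ is finite and contains a site outside $\Lambda$. A coordinate ray from that site which avoids $\Lambda$ meets the rim, so $k_V=0$.

Now let $V$ be infinite, and suppose that $k_V>0$; the case $k_V<0$ is symmetric. The finite set $S=\{w:(w,1)\in A\}$ contains the rim. Let $Y$ be the component of $V^c\cup S$ that contains $V^c$, with its holes filled. Then $\partial Y$ is connected. Each of its edges joins $V\cap S$ to $V\setminus S$, so it lifts to an edge of $\partial A$ at height $1$.

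The blocks containing endpoints of $\partial Y$ are therefore bad. They form a connected set disjoint from $U$. Let $q\ge1$ be the block distance from the origin to this set. Then $te_i\in Y$ for all $i\le d$ and $0\le t<q$, so $|\partial Y|\ge2dq$. Add these blocks to $U$, together with a shortest path of blocks leading to them. This raises $s(U)-dg(U)$ by at least $2dq-d(q-1)>0$, a contradiction.

(2) Join the two edges by a path in $\partial A$. No horizontal edge of $\partial A$ has an endpoint over a rim. Hence each excursion from $\Sigma$ stays over a single $V$. It leaves and re-enters $\Sigma$ at vertical edges of base height $k_V$, over sites of $U$ adjacent to $V$. Since $\partial V$ is connected, the excursion can be replaced by a sequence of such edges.

(3) Suppose $k\ge1$. Then $\Sigma$ contains a vertical edge of base height at least $k$, and by (1) it contains one of base height $0$. The sequence from (2) contains a horizontal edge at each height $1,\dots,k$.

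Let $A^*$ agree with $A$ over $U$ and have height $k_V$ over each $V$. Each of these $k$ horizontal slices of $A^*$ is finite and non-empty. It therefore contributes at least $2d$ edges to $\Sigma$. The case $k\le0$ is symmetric.

(4) Compare $U$ with $U\cup(E\cap\Lambda^+)$. This gives $s(E\setminus U)\le d\,2^{-J}|E|\le|E|$. ∎

**Shifts.** For $s\ge2d$, let $\mathcal R_s$ be the deterministic family of all sets $A^*$ that arise as above with $s(U)=s$. Given $A^*\in\mathcal R_s$, put
$$h(v)=|A^*_v\cap[1,\infty)|-|(-\infty,0]\setminus A^*_v|.$$
The total variation of $h$ is at most the number of horizontal edges of $\partial A^*$, hence at most $s$.

On each box of level $j$, let $h_j$ equal the median of $h$ of least absolute value. On a box $Q$ with sides at most $N$,
$$\sum_{v\in Q}|h(v)-\operatorname{med}_Qh|\le\frac1{|Q|}\sum_{u,v\in Q}|h(u)-h(v)|\le N\sum_{\text{edges }\{u,v\}\subset Q}|h(u)-h(v)|.$$
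The second inequality follows by changing one coordinate at a time. With $E_j=\{h_j\ne h_{j+1}\}$, we obtain
$$\|h-h_j\|_1\le2^{1+j/d}s,\qquad|E_j|\le\|h_j-h_{j+1}\|_1\le4\cdot2^{j/d}s. \tag{3.2}$$
Define the real number $j_*$ by $2^{j_*(1-1/d)}=4s$. Since $E_j$ is a union of boxes of volume $2^j$, we have $h_j=0$ for $j>j_*$.

For $u:\mathbb Z^d\to\mathbb Z$, define the shifted disorder by $\eta^u_e=\eta_{e+u(v)e_D}$, where $v$ is the column of $e$. For $J\le j\le j_*$, put
$$a_j=2^{-j/12}+\frac{2^{-(j_*-j)/(2d)}}{400d},\qquad\kappa_j=a_j2^{-j/d}.$$
For large $C_*$ we have $\sum_ja_j\le1/50$. The *penalty* $w_j$ gives each edge of column $v$ the weight $\sum_{j\le i\le j_*}\kappa_i1_{E_i}(v)$. Finally, let $\Pi$ be the set of vertical edges with base $(v,h_J(v))$, $v\in\mathbb Z^d$.

### 3.2. Two estimates and the deduction of Theorem 1.4

**Proposition 3.2.** *Let $s\ge2d$. With probability at least $1-e^{-\lambda s/8}$, every $A^*\in\mathcal R_s$ satisfies*
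$$\eta(\partial A^*\setminus\Pi)-\eta(\Pi\setminus\partial A^*)>s/2 .$$

**Proposition 3.3.** *Let $s\ge2d$. With probability at least $1-2\exp\big(-Js^{1/8}-cd^{-4}s^{\frac{d-2}{d-1}}\big)$, every $A^*\in\mathcal R_s$ satisfies*
$$\mathrm{GE}(\eta)\le\mathrm{GE}(\eta^{h_J}+w_J)+s/50 .$$

*Proof of Theorem 1.4.* Let $A$ be a minimizer with $(0,k)\in A\triangle A^{\rm Dob}$, and let $s=s(U)$. We show that the events of the two propositions cannot both hold.

Let $A'$ have height $0$ over $U$, and put $A'_v=A_v-k_V$ for $v\in V$. By Lemma 3.1(1), $A'\in\Omega_\Lambda$. On each $V$ we have $h_J=k_V$, so the contributions of the columns outside $U$ cancel. Thus
$$\mathcal H^\eta(A)-\mathcal H^{\eta^{h_J}}(A')=\eta(\partial A^*\setminus\Pi)-\eta(\Pi\setminus\partial A^*)>s/2 .$$

The function $h$ is not constant on a box of level $j+1$ that meets $E_j$, so such a box meets $U$. These boxes have total volume at most $2|E_j|$. By Lemma 3.1(4), at most $3|E_j|$ edges of $\partial A'$ have their column in $E_j$. Hence (3.2) gives $\mathcal H^{w_J}(A')\le12s\sum_ja_j\le12s/50$. It follows that
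$$\mathrm{GE}(\eta)\le\mathcal H^{\eta^{h_J}}(A')+\tfrac{13}{50}s<\mathcal H^\eta(A),$$
which contradicts the minimality of $A$.

Sum the two failure probabilities over $s\ge2d\max(1,|k|)$. For large $C_*$ and $C_0$ this gives the stated bound. ∎

### 3.3. Enumeration of walls: proof of Proposition 3.2

We first show that
$$|\mathcal R_s|\le\exp\big(C_1s(\log d)/d\big), \tag{3.3}$$
where $C_1$ depends only on $C_*$.

A bad site of $U$ is either layered or lies under an endpoint of a horizontal edge of $\Sigma$. So $U$ has at most $2s$ bad sites. Call an edge of $\Sigma$ a *wall edge* if its column is bad. There are at most $3s$ wall edges.

Every wall edge has at least $d$ wall edges within two adjacency steps. To see this, recall that a unit square containing one edge of $\partial A^*$ contains a second one.

- For a horizontal edge, use the $2(d-1)$ horizontal squares through it.
- For a vertical edge over a layered site, use all $2d$ squares through it. The neighbors of a layered site are bad.
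- For a vertical edge over any other bad site $v$, choose a neighbor $w$ with $A_w\ne A_v$. The square towards $w$ contains an edge of one of the first two kinds.

A *cell* is a set of the form $\text{block}\times\{k\}$. The cells form a copy of $\mathbb Z^D$. Let $T$ be the set of cells that contain the base of an edge of $\Sigma$. Bases of adjacent edges are at distance at most $2$. By Lemma 3.1(2), $T$ is therefore connected by steps of length at most $2$.

A good block of $U$ carries exactly one cell of $T$. Each cell of $T$ over a bad block contains the base of a wall edge. Indeed, starting from a good column, walk inside the block to a nearest bad site; the height stays the same.

By Lemma 3.1(3), $T$ has a cell over the origin at a height in $[-s,s]$. Extend this cell to a maximal set $T_0\subset T$ with pairwise distances at least $9$. The preceding observations give
$$|T_0|\le3s/d+g(U)+1\le5s/d .$$
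Moreover, $T_0$ is connected by steps of length at most $18$. There are thus at most $(2s+1)d^{Cs/d}$ possible sets $T_0$.

Given $T_0$, the set $\Sigma$ lies in a known set of at most $(s/d)\,d^C2^J$ edges. In some horizontal direction $i$, the set $\partial A^*$ has at most $s/d$ edges. These edges determine $A^*$, because on each line in direction $i$ the set $A^*$ eventually agrees with $A^{\rm Dob}$. There are at most $d\,(ed^C2^J)^{s/d}$ ways to choose $i$ and these edges. This proves (3.3).

Now fix $A^*$, and let $n=|\Pi\setminus\partial A^*|$. Then $|\partial A^*\setminus\Pi|=n+s$. A column contributes to $n$ only if it is layered or $h_J\ne h$ there. By (3.2), $n\le C_2s$, where $C_2$ depends only on $C_*$. By (3.1), the inequality of the proposition fails for $A^*$ with probability at most
$$\exp\big(-\lambda s/2+c_0\lambda(2n+s)\big)\le e^{-\lambda s/4},$$
provided $c_0$ is small. For large $C_0$, the union bound over $\mathcal R_s$ completes the proof. ∎

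### 3.4. The chaining argument: proof of Proposition 3.3

If $j_*<J$, then $h_J=0$ and there is nothing to prove. Otherwise fix $J\le j\le j_*$. We count the sequences $(h_i)_{i\ge j}$ that arise from $\mathcal R_s$.

By (3.2), $h_i-h_{i+1}$ is a sum of at most $n_i=4s\,2^{-i(1-1/d)}$ terms $\pm1_Q$. Here $Q$ has level $i$, and its parent box contains a block of $U$. Each term is specified by that block and two bits.

The set $U$ has at most $2s+s/d+1\le3s$ blocks. A walk of at most $6s$ block steps from the origin visits all of them. List the terms in the order of this walk, and apply (2.1) to the increments. This leaves at most $\exp(Cd\,i\,n_i)$ possibilities for $h_i-h_{i+1}$. Taking the product over $i\ge j$, there are at most
$$\exp\big(Cd\,j\,2^{-j(1-1/d)}s\big) \tag{3.4}$$
sequences $(h_i)_{i\ge j}$.

For a fixed sequence, apply (2.3) with $I$ the set of edges whose column is in $E_j$. The inequality
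$$\mathrm{GE}(\eta^{h_{j+1}}+w_{j+1})\le\mathrm{GE}(\eta^{h_j}+w_j)+a_js \tag{3.5}$$
then fails with probability at most $\exp\big(-a_j^22^{-j/d}s/(200d^2)\big)$.

Since $d\ge3$, we have $a_j^22^{-j/d}\ge2^{j/6}\,2^{-j(1-1/d)}$. For large $C_*$, the union bound over (3.4) therefore costs at most half of the exponent. Next, $2^{2j/3}\le4s$, so
$$a_j^22^{-j/d}s\ge2^{-j/2}s+cd^{-2}2^{-j_*/d}s\ge\tfrac14\,2^{j/12}s^{1/8}+cd^{-2}s^{\frac{d-2}{d-1}} .$$
Thus (3.5) holds for all sequences, except with probability $\exp\big(-js^{1/8}-cd^{-4}s^{\frac{d-2}{d-1}}\big)$. Sum these probabilities, and the inequalities (3.5), over $J\le j\le j_*$. ∎

## 4. Covariant ground configurations

*Proof of Theorem 1.2.* Let $\Lambda_n=[-n,n]^d$ and $\tau_0=\liminf\mathbb E\,\mathrm{GE}^{\Lambda_n}(\eta)/|\Lambda_n|$. Call a random set $A$ *regular* if the law of $(\eta,A)$ is invariant under horizontal translations and
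$$\mathbb E\sum_{k:\,(0,k)\in A\triangle A^{\rm Dob}}\ \sum_{e\ni(0,k)}(1+\eta_e)<\infty .$$
A regular set is almost surely non-constant. Let $\mathcal E(A)$ be the expected weight of the edges of $\partial A$ with column $0$. Replacing $A$ by $A^{\rm Dob}$ outside $\Lambda_n\times\mathbb Z$ shows that $\mathcal E(A)\ge\tau_0$.

If $A$ is regular and $\mathcal E(A)=\tau_0$, then $A$ is almost surely a ground configuration. Otherwise, with positive probability, some fixed finite box would allow an improvement. Make the best improvement in every translate of this box along a sparse horizontal sublattice with a uniformly random offset. The result is regular and has smaller $\mathcal E$, which is impossible.

Take a minimizer in $\Omega_{\Lambda_n}$. Apply to it, and to $\eta$, a uniformly random symmetry of $\Lambda_n$ and a translation by a uniformly random element of $\Lambda_n$. Pass to a limit in law $(\eta,A)$ along a subsequence realizing $\tau_0$.

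The limit is invariant under all automorphisms that preserve the last coordinate. It is regular, by Theorem 1.4 and the Cauchy–Schwarz inequality. By Fatou's lemma, $\mathcal E(A)\le\tau_0$.

For $0<t<1$, the set $A(t)=\{x:\mathbb P(x\in A\mid\eta)>t\}$ is a covariant function of $\eta$. It is regular by Markov's inequality. The coarea formula and Jensen's inequality give $\int_0^1\mathcal E(A(t))\,dt\le\mathcal E(A)\le\tau_0$. Hence $\mathcal E(A(t))=\tau_0$ for almost every $t$. ∎

*Proof of Corollary 1.3.* By symmetry,
$$\log\mathbb Ee^{\lambda(X-X')}\le\lambda^2\,\mathbb E\big[(X-X')^2e^{\lambda|X-X'|}\big]. \tag{4.1}$$
For a fixed $\nu$ the right side is $O(\lambda^2)$ as $D\to\infty$. This proves part 2.

For part 1, put $w=2\operatorname{wid}(\nu)$, so that $\lambda w\le2cC_0$ is small. It suffices to bound the left side of (4.1) by $C\lambda^2w$.

If the support has diameter at most $w$, use $\mathbb E(X-X')^2\le w\,\mathbb E|X-X'|\le2w$. Otherwise $X$ is a $w$-Lipschitz function of a standard Gaussian variable. For $w\le2$, Gaussian concentration gives the bound $\lambda^2w^2$.

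For $w>2$, Markov's inequality gives $\mathbb P(X>w)\le1/w<1/2$. Gaussian isoperimetry [BLM, Chapter 10] then gives $\mathbb P(X>(1+t)w)\le e^{-t^2/2}/w$. Hence $\mathbb E[X^2e^{\lambda X}]\le Cw$, which suffices by (4.1). ∎

## 5. Flat minimal surfaces and a deduction of Theorem 1.5

From now on $d\ge2$, and only (1.1) is assumed.

### 5.1. Preliminaries

Fix a unit vector $n$ and an orthonormal basis containing it. Boxes in $\mathbb R^D$ are half-open and aligned with this basis. The cube with center $z$ and side $r$ is $Q_r(z)$. Let $H_t=\{x:n\cdot x\le t\}$; the same symbol denotes the lattice points of this half-space. For $A\subset\mathbb Z^D$, let $f_A$ be the indicator of $A+[-\frac12,\frac12]^D$.

For a box $Q$, let $E(Q)$ be the set of edges with midpoint in $Q$. Let $\operatorname{int}Q$ be the set of vertices all of whose edges lie in $E(Q)$. Let $\operatorname{bd}Q$ be the set of the other endpoints of edges in $E(Q)$. Define
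$$F^x_Q(A)=\min\big\{x(\partial A'\cap E(Q)):A'\triangle A\subset\operatorname{int}Q\big\},\qquad N_Q(A)=\sum_{\substack{\{u,v\}\in E(Q)\\u\in A,\ v\notin A}}(v-u).$$
Both depend only on $A\cap\operatorname{bd}Q$. Let $\bar F_Q$ be the deterministic function $A\mapsto\mathbb EF^\eta_Q(A)$.

Rossignol and Théret [RT] proved that $L^{-d}F^\eta_{Q_L(0)}(H_0)$ converges in $L^1$ to a constant $\tau(n)$. Their boundary convention differs slightly from ours. Comparison with cubes of side $L\pm C$ shows that this does not affect the limit. It also shows that $L^{-d}\bar F_{Q_L(z)}(H_{n\cdot z})\to\tau(n)$ uniformly in $z$. The homogeneous extension of $\tau$ is convex [CT].

Suppose that $n$ is stiff, with a ball of radius $\rho$ touching at the point $\theta$. Then $\theta\cdot n=\tau(n)$ and
$$\tau(N)-\theta\cdot N\ge\rho\,(|N|-n\cdot N)\qquad\text{for all }N\in\mathbb R^D. \tag{5.1}$$
Constants below may depend on $\nu$, $D$, $\rho$ and the parameters in the statements. They do not depend on $n$.

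A *boundary condition of side $L$* consists of a cube $B=Q_L(z)$, a number $t$ with $|t-n\cdot z|\le L/8$, and a deterministic set $\xi$ with $\xi\triangle H_t\subset\operatorname{bd}B$. A *minimizer* is a set that attains $F^\eta_B(\xi)$. The *excess* is
$$\mathrm{Exc}=F_B^\eta(\xi)-\theta\cdot N_B(\xi).$$
Put $\zeta_D=\gamma_D/(1+\gamma_D)$. This is the root in $(\frac12,1)$ of $(2\zeta-1)(2\zeta+d-1)=\zeta$.

### 5.2. Flatness and good boundary conditions

**Proposition 5.1.** *Let $\zeta_D<\alpha<\zeta<1$ and $K\ge1$. There are $C,c,R_0>0$ such that, for each boundary condition of side $L$, the following holds on an event of probability at least $1-C/L$.*

*Let $A$ be a minimizer, and let $R\in[R_0,L]$ be a power of two with*
$$|\xi\triangle H_t|\le KR^{\alpha-1}L^d,\qquad\mathrm{Exc}\le KR^{2\alpha-2}L^d. \tag{5.2}$$
*Then there is a set $\mathcal P\subset Q_{L/2}(z)$ whose projection to $n^\perp$ has measure at least $cL^d$. Each $x\in\mathcal P$ satisfies $|n\cdot x-t|\le LR^{\zeta-1}$ and*
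$$\int_{Q_r(x)}|f_A-1_{H_{n\cdot x}}|\le Cr^{d+\zeta}\qquad\text{for }1\le r\le4R. \tag{5.3}$$

**Proposition 5.2.** *Let $\zeta_D<\zeta<1$. For every large power of two $R$ there is a boundary condition of side $R$ with*
$$|\xi\triangle H_t|\le CR^{d+\zeta-1},\qquad\mathbb E\,\mathrm{Exc}\le CR^{d+2\zeta-2}.$$

We will also use the following bound, valid for every boundary condition of side $L$ and proved in Section 6.2:
$$\operatorname{Var}F^\eta_B(\xi)\le CL^d. \tag{5.4}$$

### 5.3. Deduction of Theorem 1.5

Identify edges with their midpoints. Let $S_R$ be the set of edges $e$ that belong to $\partial A$ for some $A$ whose energy cannot be lowered within distance $R$ of $e$. The probability $p_R=\mathbb P(e\in S_R)$ does not depend on $e$, and the sets $S_R$ decrease with $R$.

It suffices to prove that $\inf_Rp_R>0$. By compactness, a given edge then lies on the boundary of a ground configuration with positive probability. Ergodicity gives the theorem.

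**Directions.** By countable stability of Hausdorff dimension and lattice symmetry, there is a compact set $\mathcal N$ of directions with the following properties. All its elements are stiff with a common radius $\rho$, they satisfy $n\cdot e_D\ge D^{-1/2}$, and $\dim\mathcal N>\gamma_D$. Choose $\zeta_D<\alpha<\zeta$ such that $\gamma:=\zeta/(1-\zeta)<\dim\mathcal N$.

By Frostman's lemma [Mat, Chapter 8], $\mathcal N$ carries a probability measure $\mu$ with $\iint|n-n'|^{-\gamma}\,d\mu\,d\mu<\infty$. Let $R$ be a large power of two and put $M=\lceil R^\zeta\rceil$. Sampling independently from $\mu$, we find $n_1,\dots,n_M\in\mathcal N$ such that
$$\sum_{i,j}\delta_{ij}^{-\gamma}\le CM^2,\qquad\text{where }\delta_{ij}=\max(|n_i-n_j|,R^{\zeta-1}). \tag{5.5}$$

**Surfaces.** For each $i$, take the boundary condition of Proposition 5.2 with exponent $\alpha$. Move it by a lattice vector so that its center is within distance $\sqrt D$ of the origin. Then translate it by $ke_D$ for $k=1,\dots,R$. The resulting levels are $t_{ik}=t_i+k\,n_i\cdot e_D$.

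Since $d+2\alpha-2>d/2$, the bound (5.4) shows that (5.2) holds, with $L=R$ and a constant $K$, with probability tending to one. So each pair $(i,k)$ satisfies the conclusion of Proposition 5.1 with probability at least $1/2$. With probability at least $1/3$, at least a quarter of the pairs do. We work on this event.

By (5.3), each $x\in\mathcal P$ is within a bounded distance of $\partial A$. Comparing (5.3) at two points $x,x'\in\mathcal P$, at a scale comparable to their distance, gives
$$|n_i\cdot(x-x')|\le C(1+|x-x'|)^\zeta. \tag{5.6}$$
For each successful pair, choose a maximal subset of $\mathcal P$ with well separated projections. Replace each of its points by a nearby edge of $\partial A$. This gives a set $\Sigma_{ik}\subset S_{R/8}$ such that:

- $|\Sigma_{ik}|\ge cR^d$, and every ball of radius $w\ge1$ contains at most $Cw^d$ of its points;
- its points satisfy (5.6) and $|n_i\cdot x-t_{ik}|\le CR^\zeta$.

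For the other pairs put $\Sigma_{ik}=\emptyset$. All these sets lie within distance $CR$ of the origin.

**Overlaps.** Fix $i,j$. Put $\delta=\delta_{ij}$ and $w=\delta^{-1/(1-\zeta)}\in[c,R]$. We claim that
$$|\Sigma_{ik}\cap\Sigma_{jl}|\le CR^{d-1}w .$$
This is clear if $w=R$. Otherwise $\delta=|n_i-n_j|$. Let $y$ be the difference of two points of the intersection. By (5.6), its projection to $\operatorname{span}(n_i,n_j)$ has length at most $Cw^{1-\zeta}(1+|y|)^\zeta$.

If the projection of $y$ to the orthogonal complement has length $O(w)$, it follows that $|y|=O(w)$. This complement has dimension $d-1$. Cover its relevant part by $C(R/w)^{d-1}$ cubes of side $w$. At most $Cw^d$ points of the intersection project into each cube, which proves the claim.

The intersection is empty unless $|t_{ik}-t_{jl}|\le CR\delta$. For each $k$ this leaves at most $CR\delta$ values of $l$. Hence
$$\sum_{k,l}|\Sigma_{ik}\cap\Sigma_{jl}|\le CR^{d+1}\delta w=CR^D\delta_{ij}^{-\gamma}.$$
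By the Cauchy–Schwarz inequality and (5.5),
$$\Big|\bigcup_{i,k}\Sigma_{ik}\Big|\ge\frac{(cMR^D)^2}{CM^2R^D}\ge cR^D .$$
Taking expectations gives $p_{R/8}\ge c$, with $c$ independent of $R$. ∎

## 6. From small excess to flatness

### 6.1. A lower bound for arbitrary boundary values

The following inequality has no error term.

**Lemma 6.1.** *For every box $Q$ and every $A\subset\mathbb Z^D$, we have $\bar F_Q(A)\ge\tau(N_Q(A))$.*

*Proof.* We may assume that $N=N_Q(A)\ne0$. For $y\in\mathbb Z^D$, let $A^y$ attain $F^\eta_{Q+y}(A+y)$. Define
$$u(x)=-N\cdot x+\sum_y\big(1_{A^y}-1_{A+y}\big)(x).$$
The sum is bounded by $|\operatorname{int}Q|$. For $e=\{x,x+e_i\}$, write $\nabla_eu=u(x+e_i)-u(x)$. By the definition of $N$, we have $\sum_{y:\,e\in E(Q+y)}\nabla_e1_{A+y}=-N_i$. Therefore
$$\nabla_eu=\sum_{y:\,e\in E(Q+y)}\nabla_e1_{A^y}.$$
Let $Q'$ be a cube of side $L$, centered at $0$ and aligned with $n'=N/|N|$. The last identity gives
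$$\mathbb E\sum_{e\in E(Q')}\eta_e|\nabla_eu|\le(1+o(1))L^D\,\bar F_Q(A).$$

On the other hand, the set $\{u\ge-|N|t\}$ agrees with $\{n'\cdot x\le t\}$ outside a deterministic slab of bounded width. Let $|t|\le L/2-C$. On the boundary of $Q'+tn'$, this set has flat boundary values except on a deterministic set of $O(L^{d-1})$ vertices. So its boundary in $Q'$ has expected weight at least $(\tau(n')-o(1))L^d$.

By the coarea formula, the left side of the last display is at least $(|N|\tau(n')-o(1))L^D$. Let $L\to\infty$. ∎

### 6.2. Distributing the excess among smaller cubes

Fix a boundary condition of large side $L$, and let $A$ be a minimizer.

**Area.** Let $\Gamma_0$ consist of the edges of all unit lattice cubes within distance $1$ of $\partial B\cup(\{n\cdot x=t\}\cap Q_{100L}(z))$. This is a deterministic connected set of at most $CL^d$ edges. Fix $e_0\in\Gamma_0$.

By Lemma 2.1 and minimality, $\Gamma=\Gamma_0\cup(\partial A\cap E(B))$ is connected. Comparison with $\xi\setminus\operatorname{int}B$ gives $\eta(\Gamma)\le2\eta(\Gamma_0)$. Lemma 2.2 and (1.1) now give
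$$\mathbb P(|\Gamma|\ge k\text{ for some minimizer})\le2e^{-ck}\qquad\text{for }k\ge CL^d .$$
The Efron–Stein inequality [BLM, Theorem 3.1] gives $\operatorname{Var}F^\eta_B(\xi)\le\mathbb EX^2\cdot\mathbb E|\Gamma|$. This proves (5.4).

From now on, $\ell$ and $r$ denote powers of two that are at least $2$. Outside an event of probability $C/L$,
$$|\Gamma|\le CL^d,\qquad\sum_{e:\ \operatorname{dist}(e,\Gamma)\le3Dr}(\eta_e-C\log r)_+\le CL^d\quad\text{for all }r\le L. \tag{6.1}$$
For the second bound, note that there are at most $e^{CL^d}$ possible sets $\Gamma$, and that the sum has at most $Cr^DL^d$ terms. Also $\mathbb Ee^{\lambda_0(X-C\log r)_+}\le1+r^{-D}$, with $\lambda_0$ as in Lemma 2.3. So Chernoff's bound applies.

**Flatness numbers.** Let $f=f_A$ on $Q_{2L}(z)$ and $f=1_{H_t}$ elsewhere. Under (6.1), the set $\{f=1\}$ has perimeter at most $CL^d$ in $Q_{100L}(z)$. Put
$$\phi_r(x)=r^{-D}\min_{t'}\int_{Q_r(x)}|f-1_{H_{t'}}|,\qquad\Phi(r)=L^{-d}\int_{\mathbb R^D}\phi_r .$$

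**Lemma 6.2.** *With probability at least $1-C/L$, (6.1) holds, and the following is true for every minimizer $A$ and all $\ell\le r\le L$. There is a set $\hat A$, equal to $\xi$ outside $\operatorname{int}B$, with*
$$|A\triangle\hat A|\le CL^d(1+\Phi(\ell)). \tag{6.2}$$
*Put $P(x)=Q_r(x)\cap B$ and $\mathcal X(x)=\bar F_{P(x)}(\hat A)-\theta\cdot N_{P(x)}(\hat A)$. Then $\mathcal X\ge0$ and*
$$r^{-D}\int\mathcal X\le\mathrm{Exc}+CL^d\,\varepsilon(r,\ell),\qquad\text{where }\varepsilon(r,\ell)=\Big(\frac{1+\Phi(\ell)}r+\frac1{\sqrt{r\ell^{d-1}}}\Big)\log r. \tag{6.3}$$

*Proof.* Lemma 6.1 and (5.1) give $\mathcal X\ge0$, whatever $\hat A$ is.

*Step 1: approximation.* By averaging, choose a grid of $\ell$-cubes whose centers $y$ satisfy $\sum_y\ell^D\phi_\ell(y)\le L^d\Phi(\ell)$. Only cubes in $Q_{10L}(z)$ will matter. Call a cube *mixed* if $\{f=1\}$ has perimeter at least $\ell^d/2$ in it. There are at most $CL^d/\ell^d$ mixed cubes.

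Define $\tilde A$ cube by cube. In a mixed cube it is an optimal half-space. In any other cube it is full or empty, according to the majority value of $f$. Let $\hat A=\tilde A$ on $\operatorname{int}B$, and $\hat A=\xi$ elsewhere.

A mixed cube contains at most $C(\ell^D\phi_\ell(y)+\ell^d)$ points of $A\triangle\hat A$. In any other cube $Q'$, the function $f$ is constant on at least half of the segments parallel to $n$. For the optimal half-space $H$, this gives
$$\ell^D\phi_\ell(y)\ge\tfrac12\min\big(\operatorname{vol}(Q'\cap H),\operatorname{vol}(Q'\setminus H)\big).$$
So the majority value has error at most $3\ell^D\phi_\ell(y)$. This proves (6.2). Note also that $A\triangle\hat A$ lies within distance $2D\ell$ of $\Gamma$.

*Mark* an $\ell$-cube if it is mixed, if it touches a mixed cube, or if it touches a cube with the opposite majority value. By the relative isoperimetric inequality, at most $CL^d/\ell^d$ cubes are marked. All of them lie within distance $C\ell$ of $\Gamma$.

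*Step 2: entropy.* Take any grid of $r$-cubes $Q$. It cuts $B$ into pieces $P=Q\cap B$. For each $Q$ meeting $B$, its *shell* is the family of $\ell$-cubes within sup-distance $1$ of $\partial Q$. Let $q$ be the number of marked cubes that belong to some shell, and put $q_0=L^d/(r\ell^{d-1})$.

We claim that, for given $\ell,r,q$, the function
$$Z(x)=\sum_PF_P^x(\hat A)$$
belongs to a deterministic family of size at most $\exp(C(q+q_0)\log r)$.

The two grids have at most $L^C$ combinatorially distinct positions relative to each other and to $\frac12\mathbb Z^D\cap Q_{10L}(z)$. This is within the claimed bound, because $q_0\log r\ge(L/r)^d\log r\ge c\log L$.

Order the $q$ marked cubes along a walk from $e_0$ around a spanning tree of $\Gamma$. Their total displacement is at most $C(L^d+q\ell)$. By (2.1), their positions can be chosen in at most $\exp(C(q+q_0)\log r)$ ways. In each of them there are at most $C\ell^D$ choices for $\tilde A$.

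Each shell is connected. If it contains a marked cube, these data determine $\tilde A$ on the whole shell, and hence $\hat A$ on $\operatorname{bd}P$. If it contains none, $\tilde A$ is constant on the shell. In that case $F_P^x(\hat A)=0$, unless $Q$ is within distance $D$ of $\partial B$. We record one bit for each of the at most $C(L/r)^d\le Cq_0$ cubes of the latter kind. This proves the claim.

Put $\kappa=(r\ell^{d-1})^{-1/2}$. Apply (2.2), with a union bound over $\ell$, $r$, $q$ and the family above. Outside an event of probability $C/L$, we obtain for all choices of the grids
$$\sum_P\bar F_P(\hat A)\le\sum_PF_P^{\eta+\kappa}(\hat A)+C\kappa^{-1}(q+q_0)\log r. \tag{6.4}$$

*Step 3: averaging.* Use $A$ as a competitor on each $\operatorname{int}P$. This gives
$$\sum_PF_P^{\eta+\kappa}(\hat A)\le F_B^\eta(\xi)+C\kappa L^d+\sum_{x\in(A\triangle\hat A)\cap\bigcup_P\operatorname{bd}P}\ \sum_{e\ni x}(\eta_e+1).$$
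Now average over the position of the $r$-grid. A vertex of $\operatorname{int}B$ lies in $\bigcup_P\operatorname{bd}P$ for a fraction at most $C/r$ of the positions. By (6.1) and (6.2), the last sum averages to at most $CL^d(1+\Phi(\ell))(\log r)/r$.

The average of $q$ is at most $Cq_0$, and $q_0/\kappa=\kappa L^d$. Finally, $\sum_PN_P(\hat A)=N_B(\xi)$. Averaging (6.4) therefore gives (6.3). ∎

### 6.3. Comparing scales

Let $f_r(x)$ be the average of $f$ over $Q_r(x)$. The following quantity measures how far $f$ is from being a non-increasing function of $n\cdot x$:
$$G(r')=L^{-d}\sup_{n\cdot y\ge0,\ |y|\le Dr'}\int_{\mathbb R^D}\big(f(x+y)-f(x)\big)_+\,dx .$$
The perimeter bound gives $G(r')\le Cr'$.

**Lemma 6.3.** *On the event of Lemma 6.2, and under (5.2),*
$$\Phi(r)\le C(1+G(r))\log r\qquad\text{for }r\le8L, \tag{6.5}$$
$$G(r')\le2\Phi(r)+Cr'\big(R^{\alpha-1}+\varepsilon(r,\ell)^{1/2}\big)\qquad\text{for }\ell\le r\le L\text{ and }r'>0. \tag{6.6}$$

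*Proof.* For (6.5), cut $Q_r(x)$ into slabs of thickness $1$ orthogonal to $n$. Among the slab boundaries, choose the level $t'$ that minimizes $\int_{Q_r(x)}|f-1_{H_{t'}}|$. Then, for every $k$, we have $f=1$ on at least half of the union of the $k$ slabs just below $t'$.

Suppose that $p$ lies in the $k$th slab below $t'$ and that $f(p)=0$. Choose $w\in\{1,2,4,\dots,r\}$ with $k\le w<2k$. Let $Y_w$ be the set of $y$ with $-1\le n\cdot y\le w$ whose other coordinates lie in $[-r,r]$. Then $f(p+y)-f(p)=1$ for a fraction at least $c$ of the $y\in Y_w$. Likewise, if $p$ lies above $t'$ and $f(p)=1$, then $f(p)-f(p-y)=1$ for a fraction at least $c$ of some $Y_w$.

Integrate over those $x$ for which $Q_r(x)$ meets $Q_{2L}(z)$, and sum over $w$. By the perimeter bound, replacing $y$ by $y+n$ changes each resulting integral by at most $CL^d$. This gives (6.5).

For (6.6), note that a difference of indicators of two parallel half-spaces has constant sign. Hence
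$$r^{-D}\int_{Q_r(x)}\big(f(\cdot+y)-f\big)_+\le\big(f_r(x+y)-f_r(x)\big)_++\phi_r(x)+\phi_r(x+y).$$
Integrating over $x$, and using $n\cdot y\ge0$, we obtain
$$G(r')\le2\Phi(r)+Dr'L^{-d}\int\operatorname{dist}(-\nabla f_r,\mathbb R_+n). \tag{6.7}$$

The vector $-r^D\nabla f_r(x)$ is the integral of the outer normal of $\{f=1\}$ over the part of its boundary in $Q_r(x)$. Outside $B$, this boundary approximates the plane $\{n\cdot x=t\}$, except near $\xi\triangle H_t$. So the vector is the sum of $N_{P(x)}(A)$, a non-negative multiple of $n$, and an error.

The error vanishes unless $Q_r(x)$ meets $Q_{2L}(z)$. It is at most $C$ times the sum of three terms:

- the number of edges of $\partial A$ within distance $D$ of $\partial Q_r(x)$;
- the number of points of $\xi\triangle H_t$ within distance $D$ of $Q_r(x)$;
- the number $r^{d-1}$, if $Q_r(x)$ is within distance $D$ of the plane.

By (5.2), $r^{-D}$ times the integral of the error is at most $CL^d(r^{-1}+R^{\alpha-1})$.

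It remains to treat $N=N_{P(x)}(A)$. Lemma 6.1 and (5.1) give
$$\rho(|N|-n\cdot N)\le\mathcal X(x)+C\,|(A\triangle\hat A)\cap\operatorname{bd}P(x)| .$$
We also have $\operatorname{dist}(N,\mathbb R_+n)^2\le2|N|(|N|-n\cdot N)$ and $r^{-D}\int|N|\le CL^d$. The Cauchy–Schwarz inequality, with (5.2), (6.2) and (6.3), gives
$$r^{-D}\int\operatorname{dist}(N,\mathbb R_+n)\le CL^d\big(R^{2\alpha-2}+\varepsilon(r,\ell)\big)^{1/2}.$$
Inserting these bounds in (6.7) proves (6.6). ∎

### 6.4. Proof of Proposition 5.1

Work on the event of Lemma 6.2, and fix $\beta\in(\alpha,\zeta)$.

**Flatness on average.** We show by induction on the power of two $r'$ that
$$\Phi(r')\le M(r')^\beta\qquad\text{for }2\le r'\le8R, \tag{6.8}$$
with a constant $M\ge1$.

Put $a=1-\beta/(2\beta+d-1)$. Since $\beta>\zeta_D$, we have $a>2-2\beta$. Fix $\vartheta\in(0,1)$ with $\vartheta a>2-2\beta$. Given a large $r'$, let $r$ be the largest power of two that is at most $(r')^\vartheta$. Let $\ell$ be the largest power of two that is at most $r^{1/(2\beta+d-1)}$.

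The induction hypothesis gives $\varepsilon(r,\ell)\le CMr^{-a}\log r$. By Lemma 6.3,
$$\Phi(r')\le CM(\log r')^2\Big((r')^{\vartheta\beta}+(r')^\alpha+(r')^{1-\vartheta a/2}\Big).$$
All three exponents are smaller than $\beta$. So the right side is at most $M(r')^\beta$ once $r'\ge r_1$, where $r_1$ does not depend on $M$. For $r'<r_1$, use $\Phi(r')\le Cr'\log r'$ and choose $M$ accordingly. This proves (6.8).

Now take $r=R$, with the corresponding $\ell$. Lemmas 6.2 and 6.3 give
$$|A\triangle\hat A|\le CL^dR^\beta,\qquad R^{-D}\int\mathcal X\le CL^dR^{2\beta-2},\qquad G(2L)\le CLR^{\beta-1}. \tag{6.9}$$
Let $y$ be $2L$ times a basis vector orthogonal to $n$. On $Q_{2L}(z)$ we have $f(\cdot+y)=1_{H_t}$. Using both $y$ and $-y$ in the definition of $G$, we get
$$\int|f-1_{H_t}|\le CL^DR^{\beta-1}. \tag{6.10}$$

**Flat points.** Consider the lines parallel to $n$ that meet $Q_{L/2}(z)$. Their total measure is $(L/2)^d$.

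If $\phi_r(x)>r^{\zeta-1}$, then $\phi_{2r}\ge2^{-D}r^{\zeta-1}$ throughout $Q_r(x)$. By (6.8), for $r\le4R$, the lines containing such a point have measure at most $CL^dr^{\beta-\zeta}$. Fix a large power of two $r_0$. Then at least three quarters of the lines satisfy
$$\phi_r\le r^{\zeta-1}\text{ along the whole line, for all }r_0\le r\le4R. \tag{6.11}$$

By (6.10) and Markov's inequality, on at least three quarters of the lines the integral of $|f_{r_0}-1_{H_t}|$ is at most $r_0+CLR^{\beta-1}$. The function $f_{r_0}$ is continuous. If $R_0$ is large, each such line therefore contains a point $x$ with
$$f_{r_0}(x)=\tfrac12,\qquad|n\cdot x-t|\le LR^{\zeta-1}<L/8 .$$
Let $\mathcal P$ be the set of these points on lines that satisfy (6.11). Its projection has measure at least $\frac12(L/2)^d$.

For $x\in\mathcal P$, let $t_r$ be an optimal level for $Q_r(x)$. Since $f_{r_0}(x)=\frac12$, we have $|t_{r_0}-n\cdot x|\le r_0^\zeta$. If $|t_r-n\cdot x|\le r/4$, then (6.11) gives
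$$r^d\min(|t_{2r}-t_r|,r/4)\le r^{d+\zeta}+(2r)^{d+\zeta}.$$
For large $r_0$, induction yields $|t_r-n\cdot x|\le Cr^\zeta\le r/4$ for all $r_0\le r\le4R$.

This proves (5.3) at these scales, since $f$ and $f_A$ differ only in a slab of bounded width. The remaining scales follow by enlarging $C$. ∎

### 6.5. Proof of Proposition 5.2

Fix $\alpha\in(\zeta_D,\zeta)$ and a power of two $R\ge R_0$. Consider the boundary condition $B=Q_L(0)$, $t=0$, $\xi=H_0$, and let $L\to\infty$. We have $N_B(\xi)=L^dn+O(L^{d-1})$ and $\theta\cdot n=\tau(n)$. Hence $\mathrm{Exc}/L^d\to0$ in probability.

For some $L\ge100R$ there is therefore a realization of $\eta$ that lies in the event of Lemma 6.2 and satisfies (5.2) with $K=1$. Fix this realization. The sets $A$, $\hat A$ and $\mathcal P$ of Section 6.4 are now deterministic.

Choose at least $c(L/R)^d$ points $x\in\mathcal P$ whose cubes $Q_{2R}(x)$ are disjoint. These cubes lie well inside $B$. By (6.9) and $\mathcal X\ge0$, one of the points satisfies
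$$R^{-D}\int_{Q_{2R}(x)}\mathcal X\le CR^{d+2\zeta-2},\qquad|(A\triangle\hat A)\cap Q_{2R}(x)|\le CR^{d+\zeta}.$$
With (5.3), this gives $|(\hat A\triangle H_{n\cdot x})\cap Q_{2R}(x)|\le CR^{d+\zeta}$.

Let $z'$ be uniform in $Q_{R/4}(x)$. Each vertex lies in $\operatorname{bd}Q_R(z')$ with probability at most $C/R$. By Markov's inequality, some $z'$ satisfies both
$$\mathcal X(z')\le CR^{d+2\zeta-2}\qquad\text{and}\qquad|(\hat A\triangle H_{n\cdot x})\cap\operatorname{bd}Q_R(z')|\le CR^{d+\zeta-1}.$$
Take the cube $Q_R(z')$ and the level $n\cdot x$. Take the set that equals $\hat A$ on $\operatorname{bd}Q_R(z')$ and $H_{n\cdot x}$ elsewhere. This boundary condition has expected excess $\mathcal X(z')$, as required. ∎

## 7. Discussion and open problems

### 7.1. Removing the hypothesis on the Wulff shape

The statement one would most like is that non-constant ground configurations exist for every $D\ge3$ and every $\nu$. We have not proved it. Under (1.1), Corollary 1.6 shows that a counterexample would have a very degenerate Wulff shape. Almost all of its boundary would have normals in a set of dimension at most $\gamma_D$.

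It remains to exclude such shapes, or to treat them by another argument. For $D=3$, we know of no non-atomic law for which existence has been proved unconditionally.

### 7.2. Localization for every disorder

The Dobrushin interface is predicted to be localized at every strength of the disorder when $D\ge5$; see [BGP, Section 9.1]. Theorem 1.4 gives this only for $D\ge D_0(\nu)$.

An argument that perturbs around the mean coupling seems unlikely to go much further. Bernoulli couplings with parameter $1/(2D)$ have width $2D$ times their mean, and they do not percolate. This is within a factor of order $\log D$ of Corollary 1.3. We have not treated heavy tails, positive temperature, or the anisotropic model of [BGP].

## References

[A97] K. S. Alexander, *Approximation of subadditive functions and convergence rates in limiting-shape results*, Ann. Probab. 25 (1997).

[A23] K. S. Alexander, *Geodesics, bigeodesics, and coalescence in first passage percolation in general dimension*, Electron. J. Probab. 28 (2023).

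[ADH] A. Auffinger, M. Damron, J. Hanson, *50 Years of First-Passage Percolation*, AMS, 2017.

[BB] P. Balister, B. Bollobás, *Counting regions with bounded surface area*, Comm. Math. Phys. 273 (2007).

[BGP] M. Bassan, S. Gilboa, R. Peled, *Non-constant ground configurations in the disordered ferromagnet*, arXiv:2309.06437.

[BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[CT] R. Cerf, M. Théret, *Upper large deviations for the maximal flow through a domain of $\mathbb R^d$ in first passage percolation*, Ann. Appl. Probab. 21 (2011).

[Co] A. Córdoba, *The Kakeya maximal function and the spherical summation multipliers*, Amer. J. Math. 99 (1977).

[DEHP] B. Dembin, D. Elboim, D. Hadas, R. Peled, *Minimal surfaces in random environment*, arXiv:2401.06768.

[DZ] J. Ding, Z. Zhuang, *Long range order for random field Ising and Potts models*, Comm. Pure Appl. Math. 77 (2024).

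[Do] R. L. Dobrushin, *The Gibbs state that describes the coexistence of phases for a three-dimensional Ising model*, Teor. Verojatnost. i Primenen. 17 (1972).

[FFS] D. S. Fisher, J. Fröhlich, T. Spencer, *The Ising model in a random magnetic field*, J. Stat. Phys. 34 (1984).

[LM] J. L. Lebowitz, A. E. Mazel, *Improved Peierls argument for high-dimensional Ising models*, J. Stat. Phys. 90 (1998).

[Mar] J. M. Marstrand, *Packing planes in $\mathbb R^3$*, Mathematika 26 (1979).

[Mat] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[Mau] B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991).

[McM] P. McMullen, *On the inner parallel body of a convex body*, Israel J. Math. 19 (1974).

[NP] C. M. Newman, M. S. T. Piza, *Divergence of shape fluctuations in two dimensions*, Ann. Probab. 23 (1995).

[O] OpenAI, *No bigeodesics in planar first-passage percolation*, preprint, github.com/openai/math, 2026.

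[RT] R. Rossignol, M. Théret, *Lower large deviations and laws of large numbers for maximal flows through a box in first passage percolation*, Ann. Inst. Henri Poincaré Probab. Stat. 46 (2010).

[Ta] M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995).

[Ti] Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. 141 (2013).
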